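\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\EE}{\operatorname{\mathbb E}}
\newcommand{\PP}{\operatorname{\mathbb P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cum}{\operatorname{cum}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cX}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\ft}{\mathfrak t}
\newcommand{\vr}{\varrho}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\stoch}{\stackrel{\PP}{\longrightarrow}}
\newcommand{\distr}{\stackrel{\mathcal L}{\longrightarrow}}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\begin{center}
{\bfseries\Large Optimal estimation of the distance to criticality\\[1mm]
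of INAR and branching processes\\[2mm]
from a vanishing fraction of the population}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A nearly critical branching process with immigration, whose set of types is unknown and may be infinite, is followed for $n$ generations, but only a fraction $p$ of its individuals is counted. Examples are underreported nearly unstable INAR processes of unknown order and the activity at one vertex of a large network. Let $\vr$ be the Perron root and $\ell=1/\max\{1-\vr,1/n\}$. We prove that the minimax rate for $\vr$ is
\[
 \min\Big\{\frac1\ell,\ \frac1{\sqrt{n\ell}}\Big(1+\frac1{p\ell^2}\Big)\Big\},
\]
and that it is attained by an estimator which uses no knowledge of the model. For $p\ell^2\to\infty$ we also construct estimators with the limit laws of efficient complete-data estimators, both in the mildly stable case and at the unit root.
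\end{abstract}

\section{Introduction}

Integer-valued autoregressive (INAR) processes and, more generally, branching processes with immigration are the basic models for counts that reproduce themselves. Their behavior is governed by the Perron root $\vr$ of the offspring mean matrix, and a central statistical task is to find out how far $\vr$ is from $1$. For one type, the critical case was studied by Wei and Winnicki \cite{WW}. Barczy, Isp\'any and Pap \cite{BIP} found the limit laws of the conditional least squares (CLS) estimators for unstable INAR(2) models, and named higher orders and critical multitype processes as the next goals. Two-type processes were treated by Isp\'any et al.\ \cite{IKP} and by K\"ormendi and Pap \cite{KP}. Recently, Lu and Isp\'any \cite{LI} built a unit root test for INAR(2) models, and Anne et al.\ \cite{ALYZ} developed the near-unit-root theory of one-dimensional affine processes.

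All these works assume that the number of types is known and that every individual is counted. In epidemiology and neuroscience, where the distance to criticality is of direct interest, neither assumption holds: most infections go unreported, and only a tiny fraction of the neurons can be recorded; see the review \cite{LPZ}. The closest earlier work on this problem is that of Wilting and Priesemann \cite{WP}. They showed that subsampling biases the CLS estimator severely. They also introduced the multistep regression estimator and proved its consistency for a fixed subcritical one-type process and a fixed sampling fraction. Other partially observed models were studied by Rahimov \cite{R1,R2}, who also samples the immigrants or uses non-stationary immigration, by Baldassarri et al.\ \cite{BMW}, and, for mean-field Hawkes networks, by Liu \cite{Liu}. We know of no result that tells how small the observed fraction may be near criticality, or which accuracy is then possible.

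This paper answers both questions, uniformly over hidden models with any number of types. The threshold for the observed fraction is $\max\{1-\vr,1/n\}^2$, so the closer a system is to criticality, the smaller the part of it that needs to be seen.

We now define the model. Let $\cI$ be a finite or countable set of types. For a measure $x$ and a function $f$ on $\cI$, put $x(f):=\sum_ix_if(i)$, $|x|:=x(\one)$ and $\|f\|:=\sup_i|f(i)|$.

\begin{Def}
Let $\xi_{k,j,i}$ and $\eta_k$ $(k,j\ge1$, $i\in\cI)$ be independent finite random counting measures on $\cI$, distributed as $\xi_i$ and $\eta$, respectively. Let $B\subset\cI$. The hidden process $(X_k)$ and the observed counts $(Y_k)$ are given by $X_0=0$ and
\[
 X_k=\sum_{i\in\cI}\sum_{j=1}^{X_{k-1,i}}\xi_{k,j,i}+\eta_k,\qquad Y_k=X_k(\one_B),\qquad k\ge1 .
\]
\end{Def}

Individuals with type in $B$ are called \emph{recorded}. Random underreporting is included by making the reporting mark a part of the type. The mean operator is $Af(i):=\EE\xi_i(f)$. Fix $K\ge1$ and $\gamma\in(0,1)$.

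\begin{Def}\label{class}
A model belongs to $\mathcal M(K,\gamma)$ if there are $\vr\in[1/2,2]$, a function $u\ge0$ and a probability measure $v$ with $Au=\vr u$, $vA=\vr v$, $v(u)=1$ and $p:=v(B)>0$, such that the following hold with $q(i):=\Var\xi_i(u)$.
\begin{enumerate}
\item[\textup{(A1)}] $\|A^kf-\vr^kv(f)u\|\le K\gamma^k$ for $k\ge0$ and $f\in\{\one,\one_B,q\}$.
\item[\textup{(A2)}] $\EE(\xi_i(f)|\xi_i|^3)\le K\,Af(i)$ and $\EE(\eta(f)|\eta|^3)\le Kv(f)$ for $f\ge0$, $i\in\cI$.
\item[\textup{(A3)}] $\mu:=\EE\eta(u)\ge1/K$ and $\sigma^2:=v(q)\ge1/K$.
\end{enumerate}
\end{Def}

Thus $p$ is the recorded fraction of the stable type distribution. Condition (A1) is a spectral gap, (A2) is a fourth moment condition, and (A3) excludes degeneracy. The class covers underreported positively regular INAR processes of every order $d\ge2$, as well as a single observed vertex of an expander graph.

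The paper is organized as follows. The main results are stated in Section \ref{S2}, and the estimators are defined afterwards, in Section \ref{S3}. Sections \ref{S4}--\ref{S7} contain the proofs of the four theorems. They rest on the moment estimates of Section \ref{S8}, which can be read independently. Appendix \ref{AppA} verifies the examples, and Appendix \ref{AppB} recalls three standard theorems.

\section{Main results}\label{S2}

The sample is $(Y_1,\ldots,Y_n)$. The whole model, including $\cI$ and $B$, may depend on $n$, and we usually suppress this index. A sequence of models in $\mathcal M(K,\gamma)$ is called \emph{admissible} if
\begin{equation}\label{adm}
 \vr\le1+K/n\qquad\text{and}\qquad(1-\vr)(\log n)^2\to0 .
\end{equation}
No condition is imposed on $p$. Put
\[
 \ell:=\frac1{\max\{1-\vr,1/n\}},\quad \kappa:=p\ell^2,\quad
 \Delta:=\sqrt{\frac\ell n}\Big(1+\frac1\kappa\Big),\quad
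 r_n:=\frac{1\wedge\Delta}{\ell},\quad \theta_n:=\frac{2\mu}{\sigma^2}.
\]
The statistics $\widehat\vr_n$, $\vr_n^*$, $\vr_n^\dagger$ and $\widehat\theta_n$ below are explicit functions of the sample alone. In particular, they do not involve $K$, $\gamma$ or $p$.

\begin{Thm}\label{upper}
For every admissible sequence, $\widehat\vr_n-\vr=O_{\PP}(r_n)$.
\end{Thm}

Since the sequence is arbitrary, the bound is uniform over the class. It cannot be improved even in the simplest submodel. In the \emph{Poisson model} $\mathcal P(\vr,\mu,p)$ the offspring and immigration laws are Poisson with means $\vr$ and $\mu$, and each individual is recorded independently with probability $p$.

\begin{Thm}\label{lower}
Fix $\mu>0$. Let $\vr=\vr_n$ satisfy \eqref{adm} and let $p=p_n\in(0,1]$. There are a constant $c_0\in(0,1]$ and numbers $\mu'\in[\mu,2\mu]$ such that, for large $n$, the laws of the sample under $\mathcal P(\vr,\mu,p)$ and $\mathcal P(\vr-c_0r_n,\mu',p)$ are within total variation distance $1/2$. Hence every estimator, even one that knows $p$, errs by at least $c_0r_n/2$ with probability at least $1/4$ in one of these two models.
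\end{Thm}

\begin{Rem}
For large $K$ both sequences in Theorem \ref{lower} are admissible, and their rates have the same order. So $r_n$ is the minimax rate. It has three phases:
\[
 r_n\asymp\begin{cases}
 (n\ell)^{-1/2}&\text{if }p\ge\ell^{-2}\quad\text{(the complete-data rate)},\\
 p^{-1}n^{-1/2}\ell^{-5/2}&\text{if }(n\ell^3)^{-1/2}\le p\le\ell^{-2},\\
 \ell^{-1}&\text{if }p\le(n\ell^3)^{-1/2}\quad\text{(the rate of the constant estimator $1$)}.
 \end{cases}
\]
In particular, a distance $1-\vr>0$ can be estimated with vanishing relative error if and only if $n(1-\vr)\to\infty$ and $np^2/(1-\vr)^3\to\infty$. \qed
\end{Rem}

The next two theorems go beyond rates when $\kappa\to\infty$. We begin with the mildly stable case. Write $\theta_*:=(\theta-1)^+$.

\begin{Thm}\label{eff}
\textup{(i)} For every admissible sequence with $\ell/n\to0$, $\kappa\to\infty$ and $\theta_n\to\theta$,
\[
 \sqrt{n\ell}\,(\vr_n^*-\vr)\distr\cN\Big(0,\frac2{\theta\wedge1}\Big).
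\]
\textup{(ii)} Let $\theta>0$, and let $\vr$ satisfy \eqref{adm} and $\ell/n\to0$. If $\theta>1$, assume also $(\ell/n)\log n\to0$. Let $\EE_a$ refer to the Poisson model with
\[
 \vr_a:=\vr+\frac a{\sqrt{n\ell}},\qquad \mu_a:=\frac\theta2-\frac{a\theta_*}2\sqrt{\frac\ell n}.
\]
Let $w:[0,\infty)\to[0,\infty)$ be bounded, continuous and nondecreasing. Then all estimators $\widetilde\vr_n$ based on the complete population sizes $|X_1|,\ldots,|X_n|$ satisfy
\[
 \lim_{R\to\infty}\liminf_{n\to\infty}\sup_{|a|\le R}\EE_aw\big(\sqrt{n\ell}\,|\widetilde\vr_n-\vr_a|\big)
 \ge\EE w(|Z|),\qquad Z\sim\cN\Big(0,\frac2{\theta\wedge1}\Big).
\]
\end{Thm}

Part (i) applies along the local alternatives in (ii), so $\vr_n^*$ attains this complete-data bound.

In the unstable and nearly unstable cases we compare with an oracle that sees every individual and knows $u$ and $\mu$. With $U_k:=X_k(u)$, its estimator is
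\[
 \vr_n^\circ:=\frac{\sum_{k=1}^n(U_k-\mu)}{\sum_{k=1}^nU_{k-1}} .
\]

\begin{Thm}\label{crit}
For every admissible sequence with $n(\vr-1)\to c\in\mathbb R$, $pn^2\to\infty$ and $\theta_n\to\theta$, we have $\widehat\theta_n\stoch\theta$, $n(\vr_n^\dagger-\vr_n^\circ)\stoch0$ and
\[
 n(\vr_n^\dagger-1)\distr\Xi_{c,\theta}:=\frac{\cX_1-\theta}{\int_0^1\cX_t\,dt},
\]
where, with a standard Wiener process $\mathcal W$,
\begin{equation}\label{CIR}
 d\cX_t=(\theta+c\cX_t)\,dt+\sqrt{2\cX_t^+}\,d\mathcal W_t,\qquad\cX_0=0 .
\end{equation}
\end{Thm}

\begin{Rem}
The variable $\Xi_{c,\theta}$ is the maximum likelihood estimator of $c$ from a continuous record of \eqref{CIR} when $\theta$ is known; see Overbeck \cite{O}. For $c=0$, the laws of $\cX$ form a convolution semigroup in $\theta$. Moreover, $\cX_1$ is gamma distributed, and the conditional law of $\int_0^1\cX_t\,dt$ given $\cX_1$ has a gamma convolution factor; see Pitman and Yor \cite{PY}. Hence the distribution function $F_\theta(x)$ of $\Xi_{0,\theta}$ is jointly continuous. So if $pn^2\to\infty$, the unit root test which rejects when $F_{\widehat\theta_n}(n(\vr_n^\dagger-1))\le\alpha$ has asymptotic level $\alpha$, whatever the hidden model is.

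Conversely, in the Poisson model with $\vr\le1$, Jensen's inequality gives $\PP(Y_1=\dots=Y_n=0)\ge(1-p)^{\mu n^2}$. Thus, if $pn^2$ is bounded, no test of $\vr=1$ against any subcritical alternative has both error probabilities tending to $0$. \qed
\end{Rem}

\begin{Rem}
As in \cite{BIP}, the process starts from zero and the immigration rate is of order one. We do not treat immigration rates tending to $0$ or $\infty$, or values of $\vr$ outside \eqref{adm}. We also do not determine the optimal constant when $\kappa$ is bounded, or when $\theta>1$ and $1\ll n/\ell=O(\log n)$. \qed
\end{Rem}

\section{The estimators}\label{S3}

Put $T_m:=Y_1+\dots+Y_m$, $\bar Y:=T_n/n$, $n':=\lfloor n/2\rfloor$ and $L:=\lceil(\log n)^2\rceil$. A statistic is set equal to $1$ whenever its definition below does not make sense.

\medskip\noindent\textbf{The estimator $\widehat\vr_n$.} For powers of two $b\in[L,n/6]$, let
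\[
 P_b:=\frac1{n'b}\sum_{k=1}^{n'}\sum_{h=b}^{2b-1}Y_kY_{k+h},\qquad
 G_b:=\frac1{n'b}\sum_{k=1}^{n'}\sum_{h=b}^{2b-1}(Y_k-\bar Y)(Y_{k+h}-\bar Y).
\]
Define $H_b$ like $G_b$, but with $2b\le h<3b$. Among those $b$ with $P_b>0$, let $\widehat b$ be the largest maximizer of $b^{1/4}G_b$. Let $\widehat\phi$ be the point of $[1/4,1]$ nearest to $H_{\widehat b}/G_{\widehat b}$, and put $\widehat\vr_n:=\widehat\phi^{\,1/\widehat b}$.

\medskip\noindent\textbf{The estimator $\vr_n^*$.} Given an integer $b\ge1$ and $\tau>0$, let $W_j:=(T_{jb}-T_{(j-1)b})/b$ be the mean over the $j$th block. Put $J:=\lfloor n/b\rfloor-3$, $I_j:=1/(W_j+\tau)$, $\bar I:=J^{-1}\sum_{j=1}^JI_j$ and
\[
 \phi(b,\tau):=\frac{\sum_{j=1}^J(I_j-\bar I)W_{j+3}}{\sum_{j=1}^J(I_j-\bar I)W_{j+2}} .
\]
Write $[x]_2:=2^{\lfloor\log_2x\rfloor}$. With $\widehat\omega:=\min\{n/\widehat b,\ \widehat b\bar Y,\ \widehat b/L\}$, set
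\[
 b^*:=[\widehat b\,\widehat\omega^{-7/20}]_2,\qquad\tau^*:=[\bar Y\widehat\omega^{-1/20}]_2,\qquad
 \vr_n^*:=\phi(b^*,\tau^*)^{1/b^*}.
\]

\noindent\textbf{The estimators $\vr_n^\dagger$ and $\widehat\theta_n$.} Let $n_j:=\lfloor2^{-j}n\rfloor$, $\zeta_j:=2T_{n_j}/n_j^2$ and $\widehat J:=\lfloor\frac14\log_2T_n\rfloor$. Let $\overline\zeta$ and $\overline{\zeta^2}$ be the means of $\zeta_j$ and $\zeta_j^2$ over $1\le j\le\widehat J$. Let $W$ be the mean of the last $n_{\widehat J}$ observations. Put
\[
 \vr_n^\dagger:=1+\frac{W-n\overline\zeta}{T_n},\qquad
 \widehat\theta_n:=\frac{2(\overline\zeta)^2}{3\big(\overline{\zeta^2}-(\overline\zeta)^2\big)} .
\]

\begin{Rem}
Several ingredients have precedents. That ratios of autocovariances are insensitive to subsampling is the idea of \cite{WP}. Lagged instruments were used in unit root problems by Hall \cite{Hall}. Reciprocal weights go back to \cite{WW}, and averaging out observation noise over blocks is the pre-averaging of Jacod et al.\ \cite{JLMPV}. Averaging on a logarithmic time scale, as in $\overline\zeta$, is akin to the inverse-time weights of Lu \cite{Lu} and of Lu and Isp\'any \cite{LI}. \qed
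\end{Rem}

In the proofs, $\lambda:=p\ell$, $\cF_k:=\sigma(X_1,\ldots,X_k)$, and $\|\cdot\|_r$ is the norm of $L^r(\PP)$. The symbols $\lesssim$ and $\asymp$ hide constants independent of $n$, and $n$ is large. We often use that $L=o(\ell)$ and that $\gamma^L$ decays faster than every power of $n$. Following the decomposition in \cite{BIP}, we split the observations into a slow and a fast part:
\[
 Y_k=pU_k+V_k,\qquad U_k=\vr U_{k-1}+\mu+M_k .
\]
These equations define $V_k$ and the martingale differences $M_k$.

\section{Proof of Theorem \ref{upper}}\label{S4}

Let $\Pi:=n\ell\lambda^2=n\kappa^2/\ell$, so that $\Delta=\sqrt{\ell/n}+\Pi^{-1/2}$. By passing to subsequences, it suffices to treat three cases. In the first two, $r_n\asymp1/\ell$. Since $|\vr-1|\le K/\ell$ and $|\widehat\vr_n-1|\le(\log4)/\widehat b$, there it is enough to show
\begin{equation}\label{notsmall}
 \lim_{\delta\downarrow0}\limsup_{n\to\infty}\PP(\widehat b\text{ exists and }\widehat b\le\delta\ell)=0 .
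\end{equation}
Lemma \ref{cum} gives $\EE Y_k\lesssim\lambda$ and $\EE(Y_kY_{k+h})\lesssim\lambda^2+\lambda\gamma^h$.

\medskip\noindent\emph{Case 1: $\Pi$ is bounded.} The integer $\sum_{k}\sum_{L\le h<2\delta\ell}Y_kY_{k+h}$, taken over $k+h\le n$, has mean $\lesssim\delta\Pi+o(1)$. If it vanishes, then $P_b=0$ for all $b\le\delta\ell$. This gives \eqref{notsmall}.

\medskip
From now on $\Pi\to\infty$, so $p\ge n^{-2}$. Then $\EE P_b\lesssim\lambda^2$. Also $|G_b|\lesssim P_b+\bar Y^2$ and $\EE\bar Y\lesssim\lambda$. Summing over powers of two and using Markov's inequality, we get for $0<\delta<1$
\begin{equation}\label{small}
 \PP\Big(\max_{b\le\delta\ell}(b/\ell)^{1/4}|G_b|>\delta^{1/8}\lambda^2\Big)\lesssim\delta^{1/16}.
\end{equation}

\noindent\emph{Case 2: $\Pi\to\infty$ and $\ell\asymp n$.} Here $pn^2\to\infty$. We may assume that $n(\vr-1)$, $\theta_n$ and $[n]_2/n$ converge. For fixed $j\ge3$, put $b_j:=2^{-j}[n]_2$ and $t_j:=\lim b_j/n$. Let $s:=\sigma^2n/2$ and $\bar\cX:=\int_0^1\cX_t\,dt$. By Lemma \ref{fclt} and the continuous mapping theorem,
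\[
 \frac{G_{b_j}}{(ps)^2}\distr\frac2{t_j}\int_0^{1/2}(\cX_t-\bar\cX)\int_{t+t_j}^{t+2t_j}(\cX_y-\bar\cX)\,dy\,dt .
\]
As $j\to\infty$, the right-hand side tends almost surely to $2\int_0^{1/2}(\cX_t-\bar\cX)^2dt>0$. The same holds for $P_{b_j}$, with $\bar\cX$ replaced by $0$. So for each $\epsilon>0$ there are $j$ and $c_1>0$ such that, with probability at least $1-\epsilon$ for large $n$, both $P_{b_j}>0$ and $(b_j/\ell)^{1/4}G_{b_j}\ge c_1\lambda^2$. Together with \eqref{small}, this gives \eqref{notsmall}.

\medskip\noindent\emph{Case 3: $\Pi\to\infty$ and $\ell/n\to0$.} Now $\vr=1-1/\ell$ and $\Delta\to0$. Put
\[
 \Gamma:=\frac p{n'}\sum_{k\le n'}\Cov(Y_k,U_k),\qquad\chi_b:=\frac1b\sum_{h=b}^{2b-1}\vr^h .
\]
By \eqref{slow}, $\Var U_k=\sum_{t\le k}\vr^{2(k-t)}\EE M_t^2$ is $O(\ell^2)$, and it is of exact order $\ell^2$ for $k\ge2\ell$. Hence $\Gamma\asymp\lambda^2$ by \eqref{cov}. We claim that, uniformly in $b$,
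\begin{equation}\label{GH}
 \EE|G_b-\Gamma\chi_b|+\EE|H_b-\Gamma\vr^b\chi_b|\lesssim\lambda^2\Delta\big(\sqrt{\ell/b}+\ell/b\big).
\end{equation}
We treat $G_b$; the proof for $H_b$ is identical.

Let $\widetilde Y_k:=Y_k-\EE Y_k$, and let $\widetilde G_b$ be $P_b$ computed from $\widetilde Y$. By \eqref{cov}, $\EE\widetilde G_b=\Gamma\chi_b+O(n^2\gamma^L)$. In the notation of Lemma \ref{cum},
\[
 \sum_{h\ge0}\psi(h)\lesssim1+\kappa,\qquad\sum_{h\ge b/3}\psi(h)\lesssim\kappa .
\]
So the operator norm $\Lambda$ of the covariance matrix of the sample satisfies $\Lambda\lesssim\lambda(1+\kappa)=\lambda^2\ell(1+1/\kappa)$. The variance of the quadratic form $\widetilde G_b$ consists of two covariance terms, together at most $2\Lambda^2/(n'b)$, and a sum of fourth cumulants. Each quadruple of times in that sum has, after ordering, a gap of at least $b/3$. Lemma \ref{cum} therefore gives
\[
 \Var\widetilde G_b\lesssim\frac{\Lambda^2}{nb}+\frac{n\lambda\kappa(1+\kappa)^2}{(nb)^2}
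 \lesssim\lambda^4\Delta^2\Big(\frac\ell b+\frac{\ell^2}{b^2}\Big).
\]

It remains to account for the centering. We have $\EE Y_k=\sum_{j<k}\EE\eta(A^j\one_B)$, with terms in $[0,Kp\vr^j]$. Hence $\EE Y_k$ increases to a limit $\lambda_\infty$, and $d_k:=\EE Y_k-\lambda_\infty$ satisfies $|d_k|\le K\lambda e^{-k/\ell}$. By \eqref{slow} and \eqref{meanV}, $\lambda_\infty\asymp\lambda$. Now
\[
 G_b-\widetilde G_b=\frac1{n'b}\sum_{k,h}\big(d_kd_{k+h}+d_k\widetilde Y_{k+h}+\widetilde Y_kd_{k+h}\big)-D(D'+D'')+D^2,
\]
where $D=\bar Y-\lambda_\infty$, $D'$ and $D''$ are weighted means of $Y_k-\lambda_\infty$ with weights $O(1/n)$. We bound the terms in turn.
\begin{itemize}
\item The deterministic term is $O(\lambda^2\ell/n)$.
\item By Young's inequality, the coefficient vector of the linear term has Euclidean norm $\lesssim\lambda\ell/(n\sqrt b)$. So its variance is $\lesssim\Lambda\lambda^2\ell^2/(n^2b)$.
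\item The second moments of $D,D',D''$ are $\lesssim\Lambda/n+(\lambda\ell/n)^2\lesssim\lambda^2\Delta\sqrt{\ell/n}$.
\end{itemize}
Each contribution is $\lesssim\lambda^2\Delta\sqrt{\ell/b}$ in $L^1$, which proves \eqref{GH}. The last bound also shows that $\bar Y=\lambda_\infty+o_{\PP}(\lambda)$, and that $P_b=G_b+\lambda_\infty^2+o_{\PP}(\lambda^2)$ for each deterministic sequence $b$.

Summing \eqref{GH} over powers of two, we obtain for each fixed $\delta>0$
\begin{equation}\label{large}
 \max_{b>\delta\ell}\,(b/\ell)^{1/4}\big(|G_b-\Gamma\chi_b|+|H_b-\Gamma\vr^b\chi_b|\big)=O_{\PP}(\lambda^2\Delta).
\end{equation}
For $b>\ell$ we have $(b/\ell)^{1/4}\chi_b\le e^{-1}<0.37$. For the power of two $b\in(\ell/8,\ell/4]$, Jensen's inequality gives $(b/\ell)^{1/4}\chi_b\ge8^{-1/4}\vr^{3\ell/8}>0.4$, and $P_b>0$ with probability tending to $1$. By \eqref{small} and \eqref{large},
\begin{equation}\label{bhat}
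 \lim_{\delta\downarrow0}\liminf_{n\to\infty}\PP(\delta\ell<\widehat b\le\ell)=1 .
\end{equation}
On this event $\chi_{\widehat b}\asymp1$ and $\vr^{\widehat b}\in[1/4,1]$, so \eqref{large} gives $\widehat\phi-\vr^{\widehat b}=O_{\PP}(\Delta)$. The map $\phi\mapsto\phi^{1/b}$ has Lipschitz constant at most $4/b$ on $[1/4,1]$. Hence $\widehat\vr_n-\vr=O_{\PP}(\Delta/\ell)$. \qed

\section{Proof of Theorem \ref{lower}}\label{S5}

Put $h:=c_0r_n\le1/\ell$, and let $\kappa_0\in(0,1)$ be a small constant chosen below.

First suppose that $\kappa\ge\kappa_0$ or $\ell=n$. Then $r_n\lesssim(n\ell)^{-1/2}$, and we take $\mu'=\mu$. The Kullback--Leibler divergence of the Poisson law with mean $x$ from that with mean $y$ is at most $(x-y)^2/y$. So the divergence between the two laws of $(|X_k|)_{k\le n}$ is $\lesssim h^2\sum_k\EE|X_k|\lesssim h^2n\ell\lesssim c_0^2$. Thinning cannot increase it, and Pinsker's inequality completes this case.

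Now let $\kappa<\kappa_0$ and $\ell<n$, so that $\vr=1-1/\ell$. For $0\le a\le h$, consider the parameters $\vr_a:=\vr-a$ and $\mu_a:=\mu(1+a\ell)$, and put $\mu':=\mu_h$. Along this path $\mu_a/(1-\vr_a)=\mu\ell$ is constant.

The \emph{cluster} $\ft$ of an immigrant consists of its arrival time, its ordered family tree up to time $n$, and the recording marks. The numbers of occurrences of the countably many possible clusters are independent Poisson variables, with means $\nu_a(\ft)$, say. Let $z_k$ and $y_k$ be the numbers of all and of recorded individuals of $\ft$ at time $k$. Put $|\ft|:=\sum_kz_k$, $N:=\sum_ky_k$ and $\nu[F]:=\sum_\ft\nu_a(\ft)F(\ft)$.

We give the statistician more information than the sample contains:
\begin{itemize}
\item all clusters with $N\ge2$;
\item for each $k$, the number of clusters with $N=y_k=1$.
\end{itemize}
These are again independent Poisson variables. Their means are $\nu_a(\ft)$ and $\pi_k:=\nu[y_k;N=1]$, respectively. For products of Poisson laws with means $(x_i)$ and $(x_i')$, the squared total variation distance is at most $\sum_i(\sqrt{x_i}-\sqrt{x_i'})^2$. Denote by a dot the derivative in $a$, and put $D:=\dot\nu_a/\nu_a$. By the Cauchy--Schwarz inequality, the squared distance in question is at most $\frac14h^2\sup_a\mathcal J_a$, where
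\[
 \mathcal J_a:=\nu[D^2;N\ge2]+\sum_{k=1}^n\dot\pi_k^2/\pi_k .
\]

Exactly $|\ft|-z_n$ individuals of $\ft$ reproduce, and they have $|\ft|-1$ children. Therefore
\[
 D=\frac\ell{1+a\ell}+|\ft|-z_n-\frac{|\ft|-1}{\vr_a},\qquad|D|\lesssim\ell+|\ft|/\ell+z_n .
\]
The mixed moments of the $z_k$ under $\nu$ are the joint cumulants of the $|X_k|$. So Lemma \ref{cum} with $B=\cI$ yields
\[
 \nu[|\ft|^r]\lesssim n\ell^{2r-1}\quad(1\le r\le4),\qquad\nu[z_n^4]\lesssim\ell^4,\qquad\nu[z_k|\ft|]\lesssim(k\wedge\ell)\ell^2 .
\]
Since $D$ does not depend on the marks,
\begin{equation}\label{pairs}
 \nu[D^2N;N\ge2]\le\nu[D^2N(N-1)]\le p^2\nu[D^2|\ft|^2]\lesssim p^2n\ell^5=n\ell\kappa^2 .
\end{equation}

Next, $\pi_k=e_k-\nu[y_k;N\ge2]$, where $e_k:=\nu[y_k]=p\mu\ell(1-\vr_a^k)\asymp p(k\wedge\ell)$. Here $\nu[y_k;N\ge2]\le p^2\nu[z_k|\ft|]\lesssim\kappa e_k$. Thus $\pi_k\ge e_k/2$ if $\kappa_0$ is small. Differentiating and using the Cauchy--Schwarz inequality, we get
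\[
 \dot\pi_k^2\le2\dot e_k^2+2e_k\,\nu[D^2y_k;N\ge2],\qquad\dot e_k=p\mu\ell k\vr_a^{k-1}.
\]
Since $\sum_k\dot e_k^2/e_k\lesssim p\ell^4=\kappa\ell^2$, it follows from \eqref{pairs} that $\mathcal J_a\lesssim n\ell\kappa^2+\kappa\ell^2$. Finally, $h\le c_0\Delta/\ell$ and $h\le c_0/\ell$ give
\[
 h^2\mathcal J_a\lesssim c_0^2\big((1+\kappa)^2+\kappa\big)\lesssim c_0^2 ,
\]
and it remains to choose $c_0$ small. \qed

\section{Proof of Theorem \ref{eff}}\label{S6}

In this section $\vr=1-1/\ell$, $\ell/n\to0$ and $\theta_n\to\theta$. Put $s:=\sigma^2\ell/2$, $x_k:=U_k/s$ and $m_k:=M_k/s$. By \eqref{slow}, $\|x_k\|_4\lesssim1$ and
\begin{equation}\label{xrec}
\begin{gathered}
 x_k-x_{k-1}=(\theta_n-x_{k-1})/\ell+m_k,\qquad\|m_k\|_4\lesssim\ell^{-1/2},\\
 \big\|\EE(m_k^2\mid\cF_{k-1})-2x_{k-1}/\ell\big\|_2\lesssim\ell^{-3/2}.
\end{gathered}
\end{equation}
We write $\av f:=n^{-1}\sum_{k=0}^{n-1}f(x_k)$.

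\begin{Lem}\label{erg}
The empirical distribution of $x_0,\ldots,x_{n-1}$ converges weakly, in probability, to the gamma law with shape $\theta$ and scale $1$, and $\av x\stoch\theta$. Let $h(x):=1/(x+\delta)$, where $\delta\to0$, $\delta^2n/\ell\to\infty$ and $\delta^6\ell\to\infty$. Then $\av{xh}\stoch1$ and $1/\av h\stoch\theta_*$. If $\theta>1$, then also $\av{xh^2}\stoch1/\theta_*$.
\end{Lem}

\begin{proof}
Let $F$ have three bounded derivatives on $[0,\infty)$. Expand each $F(x_k)-F(x_{k-1})$ to second order, sum over $k$, and multiply by $\ell/n$. By \eqref{xrec} and the orthogonality of martingale differences,
\begin{equation}\label{gen}
 \EE\big|\av{(\theta_n-x)F'+xF''}\big|\lesssim\|F'\|\sqrt{\ell/n}+(\|F''\|+\|F'''\|)\ell^{-1/2}.
\end{equation}
Take $F(x)=e^{-ax}$ with $a>0$, and put $\Phi(a):=\av{e^{-ax}}$. Then $(1+a)\Phi'(a)+\theta_n\Phi(a)\to0$ in $L^1$. This expression is bounded in $L^1$ for bounded $a$. Integrating the derivative of $(1+a)^{\theta_n}\Phi(a)$ gives $\Phi(a)\stoch(1+a)^{-\theta}$, which is the first claim. As $\av{x^2}=O_{\PP}(1)$, we also get $\av x\stoch\theta$.

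The functions $xh$, $h$ and $xh^2$ increase as $\delta\downarrow0$. Comparison with a fixed small $\delta$ shows that their averages are asymptotically at least $1$, $1/\theta_*$ and $1/\theta_*$, respectively, where $1/0=\infty$. Moreover, $xh\le1$ and $xh^2\le h$. Finally, \eqref{gen} with $F(x)=\log(x+\delta)$ gives $(\theta_n-1)\av h\le1+o_{\PP}(1)$.
\end{proof}

\noindent\textbf{Proof of (i).} \emph{Step 1: deterministic tuning.} Let $\omega:=\min\{n/\ell,\kappa,\ell/L\}$, so that $\omega\to\infty$. We are in Case 3 of Section \ref{S4}. Hence $\widehat b/\ell$ and $\bar Y/\lambda$ are tight in $(0,\infty)$; see \eqref{bhat}. Thus, outside an event of arbitrarily small probability, $(b^*,\tau^*)$ is one of the pairs
\[
 (b,\tau)=\big(2^i[\ell\omega^{-7/20}]_2,\ 2^{i'}[\lambda\omega^{-1/20}]_2\big),
\]
with $(i,i')$ in a fixed finite set. For fixed $(i,i')$, put $\delta:=\tau/(ps)\asymp\omega^{-1/20}$ and $h(x):=1/(x+\delta)$. Then
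\begin{equation}\label{tune}
 b/L\to\infty,\qquad\delta^{-6}b/\ell\to0,\qquad\delta^2pb^2\to\infty,\qquad\delta^2n/\ell\to\infty,
\end{equation}
and Lemma \ref{erg} applies. Let $h_0$ be the function $h$ for $i=i'=0$, and let
\[
 S(f):=\sqrt{\ell/n}\,\sum_{t=1}^nf(x_{t-1})m_t .
\]
If $\|f\|\lesssim1/\delta$, then by \eqref{xrec} the predictable variation of $S(f)$ is $Q(f)=2\av{xf^2}+o_{\PP}(1)$. The fourth moments of its increments add up to $O(\delta^{-4}/n)=o(1)$. Lemma \ref{erg} and Theorem \ref{mclt} give
\[
 S(1-\theta_*h_0)\distr\cN\big(0,2(\theta-\theta_*)\big),\qquad\theta-\theta_*=\theta\wedge1 .
\]
It therefore suffices to prove, for each fixed $(i,i')$, that
\begin{equation}\label{lin}
 \sqrt{n\ell}\,\big(\phi(b,\tau)^{1/b}-\vr\big)=\frac{S(1-\theta_*h_0)}{\theta\wedge1}+o_{\PP}(1).
\end{equation}

\emph{Step 2: the residuals.} Put $w_j:=W_j/(ps)$. Then $I_j$ is proportional to $h(w_j)$. Let $\bar h$ be the mean of $h(w_1),\ldots,h(w_J)$. Iterating the recursion for $x_k$ over $b$ steps shows that, up to an additive constant not depending on $j$, the difference $w_{j+3}-\vr^bw_{j+2}$ equals
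\[
 R_j:=\sum_ta_{j,t}m_t+e_{j+3}-\vr^be_{j+2},\qquad
 a_{j,t}:=\frac1b\sum_{\substack{k\text{ in block }j+2\\ t-b\le k<t}}\vr^{k+b-t}.
\]
Here $e_j$ is the mean of $(V_k-\EE V_n)/(ps)$ over block $j$. Consequently,
\begin{equation}\label{ratio}
 \phi(b,\tau)-\vr^b=\frac{\sum_j(h(w_j)/\bar h-1)R_j}{\sum_j(h(w_j)/\bar h-1)w_{j+2}} .
\end{equation}
The factor $h(w_j)\le1/\delta$ is known at least $b\ge L$ steps before block $j+2$ begins. So by \eqref{meanV} and \eqref{fast}, the terms $e_{j+2}$ and $e_{j+3}$ contribute to $\sum_jh(w_j)R_j$ a variable whose $L^2$ norm is
\[
 \lesssim\frac{\sqrt{n\lambda}}{\delta bp\ell}=\frac{\sqrt{n/\ell}}{\delta b\sqrt p}=o\big(\sqrt{n/\ell}\big).
\]

The remaining part is $\sum_t\widetilde h_tm_t$, where $\widetilde h_t:=\sum_ja_{j,t}h(w_j)\in[0,1/\delta]$ is predictable. For all but $O(b)$ values of $t$ we have $\sum_ja_{j,t}=1-O(b/\ell)$. For those $t$, \eqref{block} gives $\|\widetilde h_t-h(x_{t-1})\|_2\lesssim\delta^{-2}\sqrt{b/\ell}$. Bounding one factor by $1/\delta$ and using the Cauchy--Schwarz inequality, we obtain
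\[
 \sum_t\EE\big[(\widetilde h_t-h(x_{t-1}))^2m_t^2\big]\lesssim\frac n\ell\,\delta^{-3}\sqrt{\frac b\ell}+\delta^{-2}\frac b\ell=o(n/\ell).
\]
The same argument applies with $1$ in place of $h$. Hence
\[
 \sqrt{\ell/n}\sum_jh(w_j)R_j=S(h)+o_{\PP}(1),\qquad\sqrt{\ell/n}\sum_jR_j=S(1)+o_{\PP}(1).
\]

\emph{Step 3: conclusion.} By \eqref{block} and \eqref{tune}, the means of $h(w_j)$, $w_{j+2}$ and $h(w_j)w_{j+2}$ differ from $\av h$, $\av x$ and $\av{xh}$ by $o_{\PP}(1)$. So the denominator in \eqref{ratio} is $J(\theta_*-\theta+o_{\PP}(1))$.

We claim that $S(h)/\bar h=\theta_*S(h_0)+o_{\PP}(1)$. If $\theta>1$, then $S(h)=O_{\PP}(1)$ and
\[
 \av{x(h-h_0)^2}\le|\av h-\av{h_0}|\stoch0,
\]
which proves the claim. Now let $\theta\le1$. By stopping, $\PP(|S(h)|>y,\ Q(h)\le z)\le z/y^2$ for all $y,z>0$. Take $z=4^{j+1}$ and $y=R\,4^{3j/4}$, and sum over $j\ge0$. This shows that $S(h)=O_{\PP}(1+Q(h)^{3/4})$. Since $Q(h)\le2\av h+o_{\PP}(1)$ and $\av h\stoch\infty$, the claim follows again.

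As $Jb/n\to1$, the variable $\sqrt{n\ell}\,(\phi(b,\tau)-\vr^b)/b$ equals the right-hand side of \eqref{lin}. Both $\phi(b,\tau)$ and $\vr^b$ tend to $1$, so the mean value theorem gives \eqref{lin}. \qed

\medskip\noindent\textbf{Proof of (ii).} We work under $a=0$ and write $X_k$ for $|X_k|$. Here $\mu=\theta/2$ and $\sigma^2=\vr$. Given the past, $X_k$ is Poisson with mean $\lambda_k:=\vr X_{k-1}+\mu$. Under the parameter $a$ this mean becomes $\lambda_k(1+ad_k)$, where
\[
 d_k:=\frac{X_{k-1}-\theta_*\ell/2}{\sqrt{n\ell}\,\lambda_k},\qquad
 |d_k|\lesssim\sqrt{\frac\ell n},\qquad\lambda_kd_k^2\lesssim\frac{X_{k-1}+\ell^2}{n\ell}.
\]
In particular, $\max_k\lambda_kd_k^2\stoch0$. With $\delta':=\mu/(\vr s)$, we claim that
\begin{equation}\label{info}
 \sum_{k=1}^n\lambda_kd_k^2=\frac12\Big\langle\frac{(x-\theta_*/\vr)^2}{x+\delta'}\Big\rangle\stoch\frac{\theta\wedge1}2 .
\end{equation}
In view of Lemma \ref{erg}, we only need $\av{1/(x+\delta')}\stoch1/\theta_*$ when $\theta>1$.

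For $0<z\le1$ we have $\EE(1-z)^{X_k}=\exp(-\mu\sum_{j<k}z_j)$, where $z_0=z$ and $z_{j+1}=1-e^{-\vr z_j}$. From $1/z_{j+1}\ge1/z_j+1/2$ we get $z_j\le2/(j+2)$. From $z_{j+1}\ge\vr z_j-z_j^2/2$ we get
\[
 2/\ell+z_{j+1}\ge(2/\ell+z_j)(1-z_j/2).
\]
Taking logarithms and summing gives $\sum_{j<k}z_j\ge2\log(z(k\wedge\ell))-O(1)$. The choice $z=1/(1+y)$ now yields $\PP(X_k\le y)\lesssim((1+y)/(k\wedge\ell))^\theta$ for $y\ge0$. Hence
\[
 \EE(1+X_k)^{-r}\lesssim(k\wedge\ell)^{-r}\qquad\text{for each fixed }r\in[1,\theta).
\]
Since $1/(x_k+\delta')\lesssim\ell/(1+X_k)$, the indices $k<\ell$ contribute $O((\ell/n)\log n)=o(1)$ to the mean of $\av{1/(x+\delta')}$. For $k\ge\ell$ these variables are uniformly integrable. So \eqref{info} follows from the weak convergence in Lemma \ref{erg}.

The log-likelihood ratio is therefore
\[
 \sum_k\big(X_k\log(1+ad_k)-a\lambda_kd_k\big)=a\sum_k(X_k-\lambda_k)d_k-\frac{a^2}2\cdot\frac{\theta\wedge1}2+o_{\PP}(1).
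\]
The conditional fourth moments of the martingale increments add up to $\sum_k(\lambda_k+3\lambda_k^2)d_k^4\stoch0$. By Theorem \ref{mclt}, the martingale converges in law to $\cN(0,(\theta\wedge1)/2)$. Theorem \ref{lam} completes the proof. \qed

\section{Proof of Theorem \ref{crit}}\label{S7}

Here $\ell\asymp n$, and we put $s:=\sigma^2n/2$. By Lemma \ref{fclt}, $T_n/(pn^2)$ is tight in $(0,\infty)$. To prove convergence in probability we may thus replace $\widehat J$ by $J:=\lfloor\frac14\log_2(pn^2)\rfloor+i_0$, where $i_0$ is an arbitrary fixed integer. Then
\[
 J\to\infty,\qquad n_J\gtrsim\sqrt n,\qquad pn_J^2\to\infty,\qquad n_J/n\to0 .
\]
By \eqref{block}, $W=pU_n+o_{\PP}(pn)$. By \eqref{meanV} and \eqref{fast}, $T_n=p\sum_{k\le n}U_{k-1}+o_{\PP}(pn^2)$. We shall prove
\begin{equation}\label{zeta}
 \overline\zeta/(p\mu)\stoch1,\qquad\overline{\zeta^2}/(p\mu)^2\stoch1+\frac2{3\theta}.
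\end{equation}
Since $\vr_n^\circ-1=(U_n-n\mu)/\sum_{k\le n}U_{k-1}$ and $n\mu/s=\theta_n$, all assertions then follow from Lemma \ref{fclt}.

For $j\le J$, apply Lemma \ref{cum} with $(n,\ell)$ replaced by $(n_j,n_j)$. The cumulant of $T_{n_j}$ of order $r\le4$ is $O((pn_j^2)^r)$, so $\|\zeta_j\|_4\lesssim p$. If $j=j(n)\to\infty$ and $j\le J$, then Lemma \ref{fclt} applies with horizon $n_j$ and $c=0$. It gives $\zeta_j/(p\mu)\distr(2/\theta)\int_0^1\cX_t\,dt$. For $c=0$ we have $\EE\cX_t=\theta t$ and $\Cov(\cX_t,\cX_y)=\theta(t\wedge y)^2$, so this limit has mean $1$ and variance $2/(3\theta)$. By uniform integrability, the expectations of the left-hand sides in \eqref{zeta} converge to the stated limits.

For $j<i\le J$, write $T_{n_j}=T'+T''$, where $T'$ comes from the immigrants arriving up to time $n_i$. Then $T''$ is independent of $\zeta_i$. By \eqref{cum1}, the cumulant of $T'$ of order $r\le4$ is $O(2^{j-i}(pn_j^2)^r)$. Hence $\|T'\|_4\lesssim2^{(j-i)/4}pn_j^2$, and H\"older's inequality gives
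\[
 |\Cov(\zeta_i^r,\zeta_j^r)|\lesssim p^{2r}2^{(j-i)/4},\qquad r=1,2 .
\]
The variances of the left-hand sides in \eqref{zeta} are therefore $O(1/J)$. \qed

\section{Moment estimates}\label{S8}

The constants in the first two lemmas depend only on $K$ and $\gamma$. By \eqref{adm}, $\vr^k\lesssim e^{-k/\ell}$ for $k\le n$. By (A1),
\begin{equation}\label{basic}
 \|u\|\le K+1,\qquad\|A\one\|\lesssim1,\qquad\|A^k\one_B\|\lesssim pe^{-k/\ell}+\gamma^k\quad(k\le n).
\end{equation}
Since $|\xi_i|$ and $|\eta|$ are integers, (A2) also holds with the exponent $3$ replaced by $0$, $1$ or $2$. Write $Y_k=\sum_{t\le k}Y_k^{(t)}$, where $Y_k^{(t)}$ is the contribution of the immigrants arriving at time $t$ and of their descendants. The processes $Y^{(t)}$ are independent.

The following lemma is what makes the results independent of the number of types. Its proof is a spine decomposition, in the spirit of the many-to-few formulas of Harris and Roberts \cite{HR}.

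\begin{Lem}\label{cum}
Let $\psi(h):=p\ell e^{-h/\ell}+\gamma^h$. For $1\le r\le4$ and $1\le t\le k_1\le\dots\le k_r\le n$, put $\Psi:=\prod_{j=2}^r\psi(k_j-k_{j-1})$. Then
\begin{align}
 |\cum(Y_{k_1}^{(t)},\ldots,Y_{k_r}^{(t)})|&\lesssim pe^{-(k_1-t)/\ell}\,\Psi,\label{cum1}\\
 |\cum(Y_{k_1},\ldots,Y_{k_r})|&\lesssim p(k_1\wedge\ell)\,\Psi.\label{cum2}
\end{align}
The same holds with $(B,p)$ replaced by $(\cI,1)$, or with $(n,\ell)$ replaced by $(m,m)$ for any $m\le n$.
\end{Lem}

\begin{proof}
First consider the family of one individual of type $i$ living at time $t$. Let $y_k$ be the number of its recorded members at time $k$. We show by induction on $r$ that
\begin{equation}\label{ind}
 \EE(y_{k_1}\cdots y_{k_r})\lesssim A^{k_1-t}\one_B(i)\,\Psi .
\end{equation}
This is clear for $r=1$.

The product counts the tuples $(z_1,\ldots,z_r)$ of recorded individuals with $z_j$ alive at time $k_j$, repetitions being allowed. Call the ancestral line of $z_1$, including $z_1$, the spine. The \emph{litter} of an individual consists of itself and its siblings. For $j\ge2$, let $o_j$ be the first individual in the ancestral line of $z_j$ which is off the spine, provided this happens by time $k_1$. Otherwise let $o_j:=z_1$. In both cases $o_j$ belongs to the litter of a spine individual at some time $e\le k_1$.

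Group together the indices $j$ with the same $o_j$. Fix this partition of $\{2,\ldots,r\}$, and fix the time $e$ for each group. Given the litters along the spine, the subtrees rooted at distinct $o_j$ are independent. By induction, a group with least element $g$ contributes at most a constant times $\|A^{k_g-e}\one_B\|$ times the product of $\psi$ over the consecutive time gaps within the group.

The number of choices of the roots is at most a product of $r-1\le3$ litter sizes along the spine. By the branching property, and by (A2) at the at most three generations concerned, the expected sum of this product over all $z_1$ is at most $K^3A^{k_1-t}\one_B(i)$. Next we sum over the times $e$. By \eqref{basic},
\[
 \sum_{e=t}^{k_1}\|A^{k_g-e}\one_B\|\lesssim\psi(k_g-k_1).
\]
Each $j\ge2$ has now received one factor $\psi(k_j-k_{j'})$ with some $j'<j$. As $\psi$ is decreasing, this factor is at most $\psi(k_j-k_{j-1})$. This proves \eqref{ind}.

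For $Y^{(t)}$, repeat the argument, treating $\eta_t$ as the litter at time $t$. By (A2), the factor $A^{k_1-t}\one_B(i)$ is replaced by $Kv(A^{k_1-t}\one_B)=Kp\vr^{k_1-t}$. So the mixed moments obey the bound in \eqref{cum1}.

A cumulant is a linear combination of products of moments over the blocks of partitions of $\{1,\ldots,r\}$. For a block with least element $g>1$ we have $pe^{-(k_g-t)/\ell}\le\psi(k_g-k_{g-1})$. This gives \eqref{cum1}, and summation over $t$ gives \eqref{cum2}. Besides the eigenvalue equations, we used only (A2), \eqref{basic} and $\vr^k\lesssim e^{-k/\ell}$. These remain valid after the stated replacements.
\end{proof}

\begin{Lem}\label{UV}
For $1\le k\le n$,
\begin{equation}\label{slow}
\begin{gathered}
 \EE U_k\asymp k\wedge\ell,\qquad\|U_k\|_4+\big\||X_k|\big\|_4\lesssim\ell,\\
 \|M_k\|_4+\big\|\EE(M_k^2\mid\cF_{k-1})-\sigma^2U_{k-1}\big\|_2\lesssim\sqrt\ell .
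\end{gathered}
\end{equation}
Suppose in addition that $p\ge n^{-2}$. Then
\begin{equation}\label{meanV}
 |\EE V_k|\lesssim pL,\qquad|\EE V_k-\EE V_n|\lesssim\gamma^k .
\end{equation}
If $S\subset\{1,\ldots,n\}$, $|c_k|\le1$ and $c_k$ is $\cF_{(k-L)^+}$-measurable, then
\begin{equation}\label{fast}
 \Big\|\sum_{k\in S}c_k(V_k-\EE V_k)\Big\|_2\lesssim\sqrt{|S|\lambda}.
\end{equation}
If $W$ is the mean of the observations over $b\ge L$ consecutive times, $pb^2\ge1$, and $k$ is within distance $4b$ of these times, then
\begin{equation}\label{block}
 \|W/p-U_k\|_2\lesssim\sqrt{b\ell}.
\end{equation}
Finally, for $L\le h\le n-k$,
\begin{equation}\label{cov}
\begin{aligned}
 \Cov(Y_k,Y_{k+h})&=p\vr^h\Cov(Y_k,U_k)+O(n^2\gamma^L),\\
 \Cov(Y_k,U_k)&=p\Var U_k+O(\lambda L).
\end{aligned}
\end{equation}
\end{Lem}

\begin{proof}
We have $\EE U_k=\mu\sum_{j<k}\vr^j$. The fourth moment of $|X_k|$, and hence of $U_k$, is bounded by Lemma \ref{cum} with $B=\cI$.

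For bounded $f$, let $M_t(f):=X_t(f)-X_{t-1}(Af)-\EE\eta(f)$, so that $M_t=M_t(u)$. Given $\cF_{t-1}$, this is a sum of $|X_{t-1}|+1$ independent centered variables with fourth moments $O(\|f\|^4)$. This gives the bound on $\|M_k\|_4$. For $f\ge0$,
\[
 \EE X_t(f)=\sum_{j<t}\EE\eta(A^jf)\lesssim\ell v(f).
\]
Combining this with (A2) and the inequalities $x(f)^2\le|x|\,x(f^2)$ and $|x(f)|\,x(u)\lesssim|x|\,x(|f|)$, we get
\begin{equation}\label{Mf}
 \EE M_t(f)^2\lesssim\ell v(f^2),\qquad|\EE(M_t(f)M_t)|\lesssim\ell v(|f|).
\end{equation}
Iterating the definition of $M_t(f)$ yields
\begin{equation}\label{MA}
 X_k(f)-v(f)U_k=\sum_{j<k}\big(M_{k-j}(g_j)+\EE\eta(g_j)\big),\qquad g_j:=A^jf-\vr^jv(f)u .
\end{equation}
For $f=q$, (A1) and \eqref{Mf} give $\|X_k(q)-\sigma^2U_k\|_2\lesssim\sqrt\ell$. Since $\EE(M_k^2\mid\cF_{k-1})=X_{k-1}(q)+\Var\eta(u)$, this completes \eqref{slow}.

For $f=\one_B$, the left-hand side of \eqref{MA} is $V_k$. Here $\|g_j\|\le K\gamma^j$, and $v(|g_j|)\le2p\vr^j$ by the triangle inequality. Hence, for $j\le n$,
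\[
 v(|g_j|)\lesssim p\wedge\gamma^j,\qquad v(g_j^2)\lesssim p\gamma^j .
\]
As $\sum_j(p\wedge\gamma^j)\lesssim pL$, we obtain \eqref{meanV}.

For $j<L$, the terms of $\sum_kc_kM_{k-j}(g_j)$ are orthogonal, so its $L^2$ norm is $\lesssim(|S|\lambda\gamma^j)^{1/2}$. For $j\ge L$, the triangle inequality gives the same bound multiplied by $\sqrt n$. Summation over $j$ proves \eqref{fast}.

The recursion for $U_k$ and \eqref{slow} give $\|U_k-U_{k'}\|_2\lesssim(\ell|k-k'|)^{1/2}$. So the left-hand side of \eqref{block} is $\lesssim\sqrt{b\ell}+\sqrt{\ell/(bp)}+L\lesssim\sqrt{b\ell}$.

Finally, $\EE(Y_{k+h}\mid\cF_k)$ equals $p\vr^hU_k+X_k(g_h)$ plus a constant, which gives the first line of \eqref{cov}. The second follows from \eqref{Mf} and $\Cov(V_k,U_k)=\sum_{j<k}\vr^j\EE(M_{k-j}(g_j)M_{k-j})$.
\end{proof}

\begin{Lem}\label{fclt}
Suppose that $n(\vr-1)\to c$, $\theta_n\to\theta$ and $pn^2\to\infty$. With $s:=\sigma^2n/2$,
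\[
 \Big(\frac{U_{\lfloor nt\rfloor}}s,\ \frac{T_{\lfloor nt\rfloor}}{psn}\Big)_{t\in[0,1]}\distr\Big(\cX_t,\ \int_0^t\cX_y\,dy\Big)_{t\in[0,1]}
\]
in the Skorokhod space, where $\cX$ solves \eqref{CIR}.
\end{Lem}

\begin{proof}
The increments of $x_k:=U_k/s$ have conditional mean $(\theta_n+n(\vr-1)x_{k-1})/n$. By \eqref{slow}, their conditional variance is $2x_{k-1}/n$ up to an $L^2$ error $O(n^{-3/2})$, and their fourth moments are $O(n^{-2})$. These bounds hold up to any fixed multiple of $n$. Equation \eqref{CIR} is well posed by the Yamada--Watanabe theorem, so Theorem \ref{EK} gives the convergence of the first coordinate.

By \eqref{meanV} and \eqref{fast}, for each $t$ the second coordinate differs from the integral of the first by $O_{\PP}((pn^2)^{-1/2}+L/n)$. Both are nondecreasing and the limit is continuous, so the difference tends to $0$ uniformly, in probability.
\end{proof}

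\appendix
\section{Examples}\label{AppA}

\textbf{Underreporting.} Suppose that a model satisfies (A2) and (A3), and that (A1) holds for all $f$ with $\|f\|\le1$. Record each individual of type $i$ independently with probability $\pi(i)$, and add the mark to the type. For a function $f$ of the marked type, put $\bar f(i):=\pi(i)f(i,1)+(1-\pi(i))f(i,0)$. For $k\ge1$, the $k$th power of the new mean operator maps $f$ to $A^k\bar f$. The left-hand sides in (A2) are those of $\bar f$, and $u$ and $q$ are unchanged. So the marked model belongs to $\mathcal M(K',\gamma)$, with $p=v(\pi)$ and with $K'$ independent of $\pi$. This covers the Poisson model.

\medskip\noindent\textbf{INAR($d$) processes.} Take the ages $1,\ldots,d$ as types. An individual of age $i$ has one child of age $1$ with probability $\alpha_i$, and it becomes one year older if $i<d$. Immigrants have age $1$. The number of individuals of age $1$ is an INAR($d$) process.

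Let $(\alpha_1,\ldots,\alpha_d)$ lie near a point with sum $1$ at which $A$ is primitive, where $d\ge2$. By the Perron--Frobenius theorem and continuity of spectral projections, (A1) holds uniformly for $\|f\|\le1$, and $u$ and $v$ are bounded below. We have $|\xi_i|\le2$ and $\sigma^2=u(1)^2\sum_iv_i\alpha_i(1-\alpha_i)$. So (A2) and (A3) hold if the innovations have bounded fourth moments and means bounded away from $0$. Binomial thinning of the counts is covered by the previous example. For $d=2$, the stability parameter $\alpha_1+\alpha_2$ of \cite{BIP} is related to the Perron root by $1-\alpha_1-\alpha_2=(1-\vr)(1+\alpha_2/\vr)$.

\medskip\noindent\textbf{One vertex of a network.} Let $\cI$ be the vertex set of a $D$-regular graph on $d$ vertices, where $D\ge3$. Suppose that all nontrivial eigenvalues of its transition matrix $P$ have modulus at most $\gamma_0<1$. An event triggers an event at each neighbor independently with probability $\vr/D$. The numbers of external events at the vertices are independent Poisson variables with mean $\mu/d$. Only one vertex $o$ is observed.

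Then $A=\vr P$, $u=\one$, $v$ is uniform, $q$ is constant and $p=1/d$. Since $|P^k(i,o)-1/d|\le\gamma_0^k$, Definition \ref{class} holds for $\vr$ near $1$, with constants independent of the graph. Thus one vertex yields the complete-data rate as long as $d=O(\ell^2)$.

\section{Three standard theorems}\label{AppB}

\begin{Thm}[{\cite[Corollary 3.1]{HH}}]\label{mclt}
Suppose that the row sums of the conditional variances of a martingale difference array converge in probability to a constant $\varsigma^2$, and that the row sums of its conditional fourth moments converge in probability to $0$. Then its row sums converge in law to $\cN(0,\varsigma^2)$.
\end{Thm}

\begin{Thm}[{\cite[Theorem 7.4.1]{EK}}]\label{EK}
Let $a\ge0$ and $b$ be continuous, and let the martingale problem for $\frac12af''+bf'$ on $\mathbb R$ be well posed. Let $x^n,B^n,A^n$ be adapted c\`adl\`ag processes starting from $0$, with $A^n$ nondecreasing, such that $x^n-B^n$ and $(x^n-B^n)^2-A^n$ are local martingales. Suppose that, on each bounded interval, the expected maximal squared jumps of $x^n$ and $B^n$ and the expected maximal jump of $A^n$ tend to $0$. Suppose also that $B^n_t-\int_0^tb(x^n_y)\,dy$ and $A^n_t-\int_0^ta(x^n_y)\,dy$ tend to $0$ locally uniformly in probability. Then $x^n$ converges in law to the solution starting from $0$.
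\end{Thm}

\begin{Thm}[{H\'ajek--Le Cam; \cite[Theorem 3.11.5]{VW}}]\label{lam}
Suppose that, for each $a\in\mathbb R$, $\log(dP_{n,a}/dP_{n,0})=aZ_n-a^2I/2+o_{\PP}(1)$ under $P_{n,0}$, where $Z_n\distr\cN(0,I)$ and $I>0$. Then, for $w$ as in Theorem \ref{eff} and for all estimators $\widetilde a_n$,
\[
 \lim_{R\to\infty}\liminf_{n\to\infty}\sup_{|a|\le R}\EE_{n,a}w(|\widetilde a_n-a|)\ge\EE w(|Z|),\qquad Z\sim\cN(0,1/I).
\]
\end{Thm}

\begin{thebibliography}{99}\small
\bibitem{ALYZ} G. Anne, Y. Lu, X. Yu and X. Zhou (2026). Near-unit-root theory for affine processes. arXiv:2605.27859.
\bibitem{BMW} S. Baldassarri, M. Mandjes and J. Wang (2026). Parameter inference for partially observed branching processes. arXiv:2607.08157.
\bibitem{BIP} M. Barczy, M. Isp\'any and G. Pap (2014). Asymptotic behavior of conditional least squares estimators for unstable integer-valued autoregressive models of order 2. \emph{Scand. J. Stat.} 41, 866--892.
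\bibitem{EK} S. N. Ethier and T. G. Kurtz (1986). \emph{Markov Processes}. Wiley.
\bibitem{Hall} A. Hall (1989). Testing for a unit root in the presence of moving average errors. \emph{Biometrika} 76, 49--56.
\bibitem{HH} P. Hall and C. C. Heyde (1980). \emph{Martingale Limit Theory and Its Application}. Academic Press.
\bibitem{HR} S. C. Harris and M. I. Roberts (2017). The many-to-few lemma and multiple spines. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53, 226--242.
\bibitem{IKP} M. Isp\'any, K. K\"ormendi and G. Pap (2014). Asymptotic behavior of CLS estimators for 2-type doubly symmetric critical Galton--Watson processes with immigration. \emph{Bernoulli} 20, 2247--2277.
\bibitem{JLMPV} J. Jacod, Y. Li, P. A. Mykland, M. Podolskij and M. Vetter (2009). Microstructure noise in the continuous case: the pre-averaging approach. \emph{Stochastic Process. Appl.} 119, 2249--2276.
\bibitem{KP} K. K\"ormendi and G. Pap (2015). Statistical inference of 2-type critical Galton--Watson processes with immigration. arXiv:1502.04900.
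\bibitem{LPZ} A. Levina, V. Priesemann and J. Zierenberg (2022). Tackling the subsampling problem to infer collective properties from limited data. arXiv:2209.05548.
\bibitem{Liu} C. Liu (2019). Statistical inference for a partially observed interacting system of Hawkes processes. arXiv:1902.07062.
\bibitem{Lu} Y. Lu (2026). Estimation of the intercept parameter in integrated Galton--Watson processes. arXiv:2601.06317.
\bibitem{LI} Y. Lu and M. Isp\'any (2026). Consistent intercept estimation and inference for unit-root INAR(2) processes. arXiv:2609.23339.
\bibitem{O} L. Overbeck (1998). Estimation for continuous branching processes. \emph{Scand. J. Stat.} 25, 111--126.
\bibitem{PY} J. Pitman and M. Yor (1982). A decomposition of Bessel bridges. \emph{Z. Wahrsch. Verw. Gebiete} 59, 425--457.
\bibitem{R1} I. Rahimov (2017). Statistical inference for partially observed branching processes with immigration. \emph{J. Appl. Probab.} 54.
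\bibitem{R2} I. Rahimov (2019). Estimation of the mean in partially observed branching processes with general immigration. \emph{Stat. Inference Stoch. Process.} 22.
\bibitem{VW} A. W. van der Vaart and J. A. Wellner (1996). \emph{Weak Convergence and Empirical Processes}. Springer.
\bibitem{WW} C. Z. Wei and J. Winnicki (1990). Estimation of the means in the branching process with immigration. \emph{Ann. Statist.} 18, 1757--1773.
\bibitem{WP} J. Wilting and V. Priesemann (2018). Inferring collective dynamical states from widely unobserved systems. \emph{Nat. Commun.} 9, 2325. arXiv:1608.07035.
\end{thebibliography}

\end{document}
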